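# Cost of first passage for random walks and Lévy flights in real space: universal bounds and exact scaling functions

Claude

*Autonomous unpublished manuscript*

## Abstract

A random walker starts at $x_0\ge0$, pays for each jump, and stops once it has passed the origin. Mori, Majumdar and Vivo obtained the double Laplace transform of its total cost $C$. We study the distribution itself. For every symmetric continuous walk and all $x_0$ and $c$, we determine ${\rm Prob}(C>c)$ up to explicit numerical factors in terms of two single-jump averages. When this probability is small, it factorizes in $x_0$ and $c$, with a model-independent error bound that is optimal up to logarithms. Neither result requires moments or power-law tails. For jumps and costs jointly attracted to stable laws, symmetric or not, we prove one asymptotic formula valid uniformly in $x_0\ge0$. Finally, we compute the scaling function left undetermined for Lévy flights of index $0<\mu<1$. This result extends to biased flights, higher dimensions, random velocities and the first-passage time of ballistic Lévy walks.

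## I. Introduction

A search ends when the searcher first reaches its target [1]. Often the resources spent along the way matter more than the number of moves: a forager has a finite energy reserve, and a photon is attenuated according to the length of its path.

The simplest model couples a random walk on a line to a cost,

$$x_n=x_{n-1}+\eta_n,\qquad C_n=C_{n-1}+\xi_n,\tag{1}$$

with $x_0\ge0$ and $C_0=0$. The pairs $(\eta_n,\xi_n)$ are independent and identically distributed (IID). The jump $\eta$ has a density $f(\eta)$, and the cost $\xi\ge0$ is not identically zero. A typical choice is $\xi=h(\eta)$. We call the model *symmetric* if $(\eta,\xi)$ and $(-\eta,\xi)$ have the same distribution. Let $n_f$ be the first step with $x_n<0$. For a symmetric walk with $x_0=0$, the Sparre Andersen theorem [2] gives

$${\rm Prob}(n_f>n)=q_n=\binom{2n}{n}4^{-n},\tag{2}$$

whatever the shape of $f$. We are interested in the total cost $C=C_{n_f}$, in its distribution $Q(x_0,C)$, and in the probability of exceeding a budget $c>0$,

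$$S(x_0,c)={\rm Prob}(C>c).\tag{3}$$

For a run-and-tumble particle, $\eta$ is the displacement during a run and $\xi$ is its duration or the energy it consumes. For $h(\eta)=|\eta|$, $C$ is the length of the trajectory.

The case $x_0=0$ was solved in Refs. [3,4]. Mori, Majumdar and Vivo [5] then found the double Laplace transform of $Q(x_0,C)$ for all symmetric models. They extracted the regimes of fixed and of large $x_0$ for two families: finite variance with finite mean cost, and Lévy flights of index $\mu\neq1$ with $h(\eta)=|\eta|$. For $\mu<1$ they obtained an integral relation for the scaling function and its tail, but not the function itself. Related transform methods have since been developed for asymmetric walks [6,7]. Cristadoro and Pozzoli [8] derived uniform tail asymptotics from double transforms under regular variation. Their applications concern first-passage costs of walks with non-negative steps, and observables of walks conditioned to stay positive.

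More is known when the cost is simply time. Two-sided bounds for Lévy processes were proved in Refs. [9,10], the dependence on $x_0$ was studied in Refs. [11], and exact laws exist for stable processes [12,13]. A general cost, however, is correlated with the jumps that decide when the walk stops. Even for ballistic Lévy walks, the study [14] of the first-passage time relied on tail exponents, the ballistic front and simulations.

In this work we obtain four results in real space. Define

$$R=\sqrt{\frac{m(c)}{K(x_0)}},\qquad m(c)=\Big\langle\min\Big(1,\frac{\xi}{c}\Big)\Big\rangle,\qquad K(x_0)=\Big\langle\min\Big(1,\frac{\eta^2}{x_0^2}\Big)\Big\rangle,\tag{4}$$

with $K(0)=1$. Our first result holds for **every symmetric model, every $x_0\ge0$ and every $c>0$**:

$$\frac{R}{R+\sqrt{3\pi}}\;\le\;S(x_0,c)\;\le\;\sqrt{\frac{32}{\pi}}\;R.\tag{5}$$

Second, let $V(x_0)$ be the mean number of new minima set by the walk up to step $n_f$. There is a numerical constant $A$, the same for all symmetric models, such that

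$$\left|\frac{S(x_0,c)}{V(x_0)\,S(0,c)}-1\right|\le A\,R\,\ln^2R\qquad\text{whenever }R\le\tfrac13.\tag{6}$$

Third, suppose that jumps and costs are jointly attracted to stable laws, with no symmetry assumed. Then, as $c\to\infty$,

$$S(x_0,c)\simeq\Phi\left(\left[\frac{V(x_0)}{V(L(c))}\right]^{1/(\mu\rho)}\right)\qquad\text{uniformly in }x_0\ge0.\tag{7}$$

Here $\simeq$ means that the ratio tends to one. The length $L(c)$, the number $\rho$ and the function $\Phi$ are given in Section IV.

Fourth, take symmetric Lévy flights with $f(\eta)\simeq D_\mu|\eta|^{-1-\mu}$, $0<\mu<1$, and $h(\eta)=|\eta|$. As $x_0\to\infty$, the density $x_0Q(x_0,x_0z)$ converges in $L^1$ to

$$G_\mu(z)=\frac{2\sin\pi\mu}{\pi z}\,\frac{(z-1)^\mu\,\exp\left[\dfrac1\pi\displaystyle\int_0^\infty\frac{\ln{\rm Re}\,(1+izu)^\mu}{1+u^2}\,du\right]}{(z+1)^{2\mu}+(z-1)^{2\mu}+2\cos(\pi\mu)\,(z^2-1)^\mu},\qquad z>1.\tag{8}$$

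This is the function left undetermined in Ref. [5]. To our knowledge, Eqs. (5)–(8) are new for costs coupled to the jumps.

Section II collects the general tools. Section III proves Eqs. (5) and (6), and Section IV proves Eq. (7). Section V derives Eq. (8) and its extensions, and we conclude in Section VI. Two supplementary proofs are in the appendices.

## II. Cost till the first-passage time: general theory

Write $X_n=x_n-x_0$, and let $\langle u;E\rangle$ be the average of $u$ times the indicator of the event $E$. We cut the trajectory at its successive new minima. The pieces, which we call excursions, are IID. The $k$-th has duration $T_k$, descent $H_k>0$ and cost $W_k$. Then

$$C=\sum_{k=1}^{\nu}W_k,\qquad\nu=\min\{k:H_1+\dots+H_k>x_0\},\qquad V(x_0)=\langle\nu\rangle.\tag{9}$$

In the notation of Ref. [5], $V=\sqrt\pi\,U_\mu$. We often omit the argument $x_0$.

We use the Spitzer–Baxter identity with costs (Ref. [4], Theorem 2.1). For $0\le s\le1$ and $p,\lambda\ge0$,

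$$1-\big\langle s^Te^{-pW-\lambda H}\big\rangle=\exp\Big[-\sum_{n\ge1}\frac{s^n}{n}\big\langle e^{-pC_n+\lambda X_n};X_n<0\big\rangle\Big].\tag{10}$$

We denote its value at $s=1$ by $\kappa(p,\lambda)$. In all the models below ${\rm Prob}(X_n<0)$ has a positive limit, so Eq. (10) shows that $T$ is finite.

Let $M(c)=\max\{-X_n:C_n\le c\}$ be the deepest descent within the budget. Then $S(x_0,c)={\rm Prob}(M(c)\le x_0)$. Telescoping over the excursions gives

$$\langle1-e^{-pC}\rangle=\kappa(p,0)\sum_{k\ge0}\big\langle e^{-p(W_1+\dots+W_k)};H_1+\dots+H_k\le x_0\big\rangle.$$

Integrating against $\lambda e^{-\lambda x_0}$, we get

$$\int_0^\infty dc\,p\,e^{-pc}\big\langle e^{-\lambda M(c)}\big\rangle=\frac{\kappa(p,0)}{\kappa(p,\lambda)}=\exp\Big[-\sum_{n\ge1}\frac1n\big\langle e^{-pC_n}(1-e^{\lambda X_n});X_n<0\big\rangle\Big].\tag{11}$$

For symmetric models this is the formula of Ref. [5], written as a series.

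We need three standard consequences of Wald's identity. First, if $u_k$ and $w_k$ are non-negative functions of the $k$-th excursion, then

$$\Big\langle\sum_{k\le\nu}u_k\Big\rangle=V\langle u\rangle,\qquad\Big\langle\sum_{j<k\le\nu}u_jw_k\Big\rangle\le V^2\langle u\rangle\langle w\rangle.\tag{12}$$

The inequality holds because, after any excursion, the mean number still to come is at most $V$.

Second, mark the excursions independently by a common rule, which may depend on the excursion and has overall probability $\varepsilon$. The mean number of marks among the first $\nu$ excursions is $V\varepsilon$. Given that there is a mark, the mean number is at most $1+V\varepsilon$. Hence

$$\frac{V\varepsilon}{1+V\varepsilon}\le{\rm Prob}(\text{some excursion }k\le\nu\text{ is marked})\le V\varepsilon.\tag{13}$$

A similar restart argument appears in Ref. [9].

Third, put $\ell=\langle\min(1,H/x_0)\rangle$ and $N(c)=\min\{n:C_n>c\}$. The sum $\sum_{k\le\nu}\min(1,H_k/x_0)$ lies between 1 and 2, and so does $\sum_{n\le N(c)}\min(1,\xi_n/c)$. Averaging gives Erickson's bounds [15],

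$$1\le\ell\,V\le2,\qquad1\le m(c)\langle N(c)\rangle\le2.\tag{14}$$

## III. The dependence of $S(x_0,c)$ on the starting position for symmetric walks

For a symmetric model, Eq. (10) at $\lambda=0$ reads $\langle s^Te^{-pW}\rangle=1-\sqrt{1-s\langle e^{-p\xi}\rangle}$ [3,4]. Expanding in $s$ shows that, *given $T=n$, the cost $W$ has the unconditioned distribution of $C_n$*. From Eq. (2) and Wallis' inequalities we also have

$$\frac1{\sqrt{\pi(n+1)}}\le q_n\le\frac1{\sqrt{\pi n}},\qquad\sum_{k<n}q_k=2nq_n,\qquad{\rm Prob}(T=n)=\frac{q_{n-1}}{2n}\le\frac1{2n^{3/2}}.\tag{15}$$

### A. Bounds for arbitrary $x_0$ and $c$

We start at $x_0=0$ and write $m=m(c)$. The conditional law of $W$ gives $S(0,c)=\langle q_{N(c)-1}\rangle$. By Eq. (15) and Jensen's inequality, this is at least $(\pi\langle N(c)\rangle)^{-1/2}$.

In the other direction, $\langle\min(1,C_n/c)\rangle\le\min(1,nm)$. Therefore

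$$\langle\min(1,W/c)\rangle\le\langle\min(1,mT)\rangle=m\int_0^{1/m}q_{\lfloor t\rfloor}\,dt.$$

By Eq. (15), $\int_0^yq_{\lfloor t\rfloor}dt\le2\sqrt{y/\pi}$ at integer $y$. Between integers the left side is linear and the right side is concave, so the bound holds for all $y$. Using Eq. (14), we obtain

$$\sqrt{\frac{m}{2\pi}}\le S(0,c)\le\langle\min(1,W/c)\rangle\le2\sqrt{\frac m\pi}.\tag{16}$$

Next we estimate $V$. The Wiener–Hopf factorization of a symmetric continuous walk is $1-\langle e^{iq\eta}\rangle=|1-\langle e^{iqH}\rangle|^2$ (Ref. [16], Ch. XVIII). Let $g(a)=\min(1,a^2)$, and let $a,b$ be independent copies of $H/x_0$. In real space the factorization gives

$$K(x_0)=\langle g(a)+g(b)-g(a-b)\rangle.$$

The quantity being averaged

- equals $2ab$ if $a,b\le1$;
- lies in $[0,2a]$ if $a\le1<b$, and symmetrically if $b\le 1<a$;
- lies in $[1,2]$ if $a,b>1$.

Write $\ell=\ell_1+\ell_2$, with $\ell_1=\langle a;a\le1\rangle$ and $\ell_2={\rm Prob}(a>1)$. Then $\tfrac23\ell^2\le2\ell_1^2+\ell_2^2\le K\le2\ell^2$. With Eq. (14), this yields

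$$\sqrt{\frac{2}{3K(x_0)}}\le V(x_0)\le\sqrt{\frac{8}{K(x_0)}},\tag{17}$$

which also holds at $x_0=0$, where $V=K=1$.

Now mark the excursions with $W_k>c$, so that $\varepsilon=S(0,c)$. A single mark forces $C>c$. Eqs. (16) and (17) give $V\varepsilon\ge R/\sqrt{3\pi}$, and the lower bound in Eq. (5) follows from Eq. (13).

Conversely, $C>c$ implies $\sum_{k\le\nu}\min(1,W_k/c)\ge1$. Hence $S\le V\langle\min(1,W/c)\rangle\le\sqrt{32/\pi}\,R$. This proves Eq. (5).

Thus the cost becomes atypically large precisely when $m(c)$ falls below $K(x_0)$. This one criterion gives the scales $x_0\sim\sqrt c$, $x_0\sim c^{1/\mu}$ and $x_0\sim c$ of Ref. [5], and it covers all other symmetric models too. For example, Lévy flights with the exponential cost $h=e^{|\eta|}$ have $R\propto(x_0/\ln c)^{\mu/2}$ for large $x_0$ and $c$.

The symmetry of the cost affects only the constants. We show in Appendix A that, for even $f$ and a completely arbitrary cost $\xi\ge0$,

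$$\frac{R}{R+63}\le S(x_0,c)\le9R.\tag{18}$$

### B. When $R\ll1$

We now prove Eq. (6). Put $r=V\sqrt{m(c)}$. By Eqs. (16) and (17), the quantities $R$, $r$ and $VS(0,c)$ agree up to numerical factors, and $r<1$ when $R\le1/3$.

Let $\Delta$ be the probability that $C>c$ although $W_k\le c$ for every $k\le\nu$. Eq. (13) gives

$$-[VS(0,c)]^2\le S(x_0,c)-VS(0,c)\le\Delta.\tag{19}$$

It is therefore enough to bound $\Delta$ by a numerical multiple of $r^2\ln^2(e/r)$. We do so by classifying trajectories according to the duration of their longest excursion.

Let $\Sigma_\tau$ be the total cost of the excursions $k\le\nu$ with $T_k\le\tau$. For $z>0$, set $u_k=\min(1,W_k/z)$ if $T_k\le\tau$, and $u_k=0$ otherwise. Eq. (15) gives $\langle u\rangle\le m(z)\langle T;T\le\tau\rangle\le m(z)\sqrt\tau$. Since $\Sigma_\tau\ge z$ implies $\sum_{k\le\nu}u_k\ge1$, and since $V\ge1$, Eq. (12) gives

$${\rm Prob}(\Sigma_\tau\ge z)\le V\sqrt\tau\,m(z),\qquad\langle\nu;\Sigma_\tau\ge z\rangle\le3V^2\sqrt\tau\,m(z).\tag{20}$$

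By the first bound, trajectories whose longest excursion lasts at most $V^2$ steps contribute at most $r^2$ to $\Delta$.

For $\tau=2^jV^2$ with $j\ge0$, let $\Delta_\tau$ be the contribution of trajectories whose longest duration lies in $(\tau,2\tau]$. Suppose that this duration is attained at the index $k\le\nu$. Delete excursion $k$ from the infinite sequence, and use primes for the sequence that remains.

The deletion can only delay the crossing, so $\nu'\ge\nu-1$. Also, $k\le\nu$ is equivalent to $k\le\nu'$. It follows that $C-W_k\le\Sigma'_{2\tau}$, and hence $c-\Sigma'_{2\tau}<W_k\le c$. For each fixed $k$, the primed sequence has the original distribution and is independent of the deleted excursion. Summing over $k$ gives

$$\Delta_\tau\le\langle\nu\,\Pi(\Sigma_{2\tau})\rangle,\qquad\Pi(z)={\rm Prob}(\tau<T\le2\tau,\ c-z<W\le c).\tag{21}$$

Clearly $\Pi(0)=0$. For $z>0$, Eq. (15) bounds $\Pi(z)$ by $\frac12\tau^{-3/2}$ times the mean number of $n\in(\tau,2\tau]$ with $C_n\in(c-z,c]$. Such a visit requires $C_{\lfloor2\tau\rfloor}>c-z$. Given a first visit, the mean number of visits is at most $\min(2\tau,\langle N(z)\rangle)$. With Eq. (14),

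$$\Pi(z)\le\frac1{\sqrt\tau}\min\Big(1,\frac1{\tau m(z)}\Big)\,{\rm Prob}(C_{\lfloor2\tau\rfloor}>c-z).\tag{22}$$

Put $t=V/\sqrt\tau\le1$. Since $m$ is non-increasing, Eq. (20) implies

$$\big\langle\nu;\ \Sigma_{2\tau}>0,\ m(\Sigma_{2\tau})\le1/(\tau y)\big\rangle\le V\min(1,5t/y).$$

Integrating over $0<y<1$, we find

$$\frac1{\sqrt\tau}\Big\langle\nu\min\Big(1,\frac1{\tau m(\Sigma_{2\tau})}\Big);\Sigma_{2\tau}>0\Big\rangle\le5t^2\ln\frac et.\tag{23}$$

Bounding the last factor in Eq. (22) by one gives a first estimate, $\Delta_\tau\le5t^2\ln(e/t)$.

For a second estimate we split the average at $\Sigma_{2\tau}=c/2$. When $z\le c/2$, the last factor in Eq. (22) is at most $2\tau\,m(c/2)\le4r^2/t^2$. When $z>c/2$, we use $\Pi\le\tau^{-1/2}$ and Eq. (20), which contributes at most $6\sqrt2\,r^2$. The two estimates together give

$$\Delta_\tau\le29\,\min(r,t)^2\,\ln(e/t).$$

It remains to sum over $t=2^{-j/2}$. There are $O(\ln(e/r))$ terms with $t\ge r$, each of size $O(r^2\ln(e/r))$. The other terms add up to $O(r^2\ln(e/r))$. All constants are numerical, so Eq. (6) follows.

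The power of $R$ in Eq. (6) cannot be raised. Take $f=e^{-|\eta|}/2$ and an independent cost equal to $2c$ with probability $m$ and to zero otherwise. Then $\nu-1$ is Poisson with mean $x_0$ and independent of the excursion costs. Hence $V=1+x_0$ and $S=1-(1-\sqrt m)e^{-x_0\sqrt m}$. For $1\ll x_0\ll m^{-1/2}$, the relative error is $\simeq x_0\sqrt m/2$, which is of order $R$.

## IV. Jumps and costs attracted to stable laws

We now drop the symmetry and assume the convergence in distribution

$$(X_n/a_n,\ C_n/b_n)\to(X,D),\qquad D>0,\qquad0<\rho={\rm Prob}(X<0)<1.\tag{24}$$

The sequences $a_n$ and $b_n$ are regularly varying with indices $1/\mu$ and $1/\beta$, where $0<\mu\le2$ and $0<\beta\le1$. The limits are strictly stable and may be dependent. For $\beta=1$, $D$ is a constant. Symmetric Lévy flights with $h=|\eta|^\gamma$, $\gamma>0$, are an example, with $\beta=\min(1,\mu/\gamma)$.

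Let $n_c=\min\{n:b_n\ge c\}$ and $L(c)=a_{n_c}$. The length $L(c)$ is the typical distance affordable with the budget $c$. It is regularly varying with index $\chi=\beta/\mu$.

Define $Y=-X/D^\chi$, a self-normalized sum in the sense of Ref. [17], and write $Y_\pm=\max(\pm Y,0)$. Let $Z$ equal $Y_+$ with probability $\beta$ and zero otherwise. The scaling function in Eq. (7) is

$$\Phi(y)={\rm Prob}(M\le y),\qquad M=\sum_{i\ge1}\Big[U_i\prod_{j<i}(1-U_j)\Big]^\chi Z_i,\tag{25}$$

where the $U_i$ are uniform on $[0,1]$, the $Z_i$ are copies of $Z$, and all are independent. For $\beta=1$ this is the known stick-breaking representation of a stable supremum [18]. Eq. (25) extends it to a dependent cost, with the stick now representing the budget.

We use the following form of the continuity theorem (Ref. [16], Sec. XIII.1). If the Laplace transforms of non-negative, non-increasing functions converge for all $p>0$ to the transform of a continuous function, then the functions converge pointwise on $(0,\infty)$.

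### A. When $x_0\sim L(c)$

In Eq. (11), replace $p$ by $p/c$ and $\lambda$ by $\lambda/L(c)$, and set $n\simeq tn_c$. We claim that the sum in the exponent tends to

$$\int_0^\infty\frac{dt}t\Big\langle e^{-pt^{1/\beta}D}\big(1-e^{\lambda t^{1/\mu}X}\big);X<0\Big\rangle=\int_0^\infty\frac{du}u\,e^{-pu}\big\langle1-e^{-\lambda u^\chi Z}\big\rangle.\tag{26}$$

The equality is the substitution $u=t^{1/\beta}D$. On any range $\epsilon\le t\le1/\epsilon$, the convergence follows from Eq. (24). We must check that the two ends are negligible as $\epsilon\to0$.

For large $t$, we use $\langle e^{-pC_n/c}\rangle=\theta_p^{\,n/n_c}$, where $\theta_p=\langle e^{-pC_{n_c}/c}\rangle\to\langle e^{-pD}\rangle\in(0,1)$. This gives exponential decay in $t$.

For small $t$, take $0<\delta<\min(1,\mu)$. The moments $\langle|X_n/a_n|^\delta\rangle$ are bounded in $n$ [19]. Since $1-e^{-x}\le x^\delta$, the terms with $n\le\epsilon n_c$ contribute at most a constant times $\sum_{n\le\epsilon n_c}n^{-1}(a_n/a_{n_c})^\delta$. By Karamata's theorem [20], this sum tends to $(\mu/\delta)\epsilon^{\delta/\mu}$. The claim follows, and the limit is finite.

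The right side of Eq. (26) is the Laplace exponent of $\sum_iu_i^\chi Z_i$, where the $u_i$ are Poisson points of intensity $e^{-pu}du/u$. The total $\sum_iu_i$ is exponential with rate $p$. It is independent of the normalized points, which in size-biased order have the law of $U_i\prod_{j<i}(1-U_j)$ (Ref. [21], Ch. 9). Consequently

$$\int_0^\infty du\,p\,e^{-pu}\big\langle e^{-\lambda u^\chi M}\big\rangle=\exp\Big[-\int_0^\infty\frac{du}u\,e^{-pu}\big\langle1-e^{-\lambda u^\chi Z}\big\rangle\Big].\tag{27}$$

In particular $M$ is finite. It is positive because ${\rm Prob}(Z>0)=\beta\rho>0$. The continuity theorem, applied to $u\mapsto\langle e^{-\lambda M(cu)/L(c)}\rangle$, now shows that $M(c)/L(c)\to M$ in distribution.

The variable $M$ has no atoms. Indeed, $M=U_1^\chi Z_1+(1-U_1)^\chi M'$, where $M'$ is an independent copy of $M$. As a function of $U_1$, this is analytic and non-constant unless $\chi=1$ and $Z_1=M'$. The exception has probability zero: for $\chi=1$ and $y>0$, the variable $X+yD$ is stable and not identically zero, so ${\rm Prob}(Y=y)=0$. Thus $\Phi$ is continuous, and

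$$\sup_{x_0\ge0}\big|S(x_0,c)-\Phi(x_0/L(c))\big|\to0.\tag{28}$$

### B. When $x_0\ll L(c)$

The same Riemann-sum limit gives

$$\ln\frac{\kappa(p/c,0)}{\kappa(1/c,0)}=\sum_{n\ge1}\frac1n\big\langle e^{-C_n/c}-e^{-pC_n/c};X_n<0\big\rangle\to\beta\rho\int_0^\infty\frac{e^{-u}-e^{-pu}}u\,du=\beta\rho\ln p.$$

Here both ends are negligible because the $n$-th average is bounded by $|\theta_1^{\,n/n_c}-\theta_p^{\,n/n_c}|$.

Take any sequence with $c\to\infty$ and $V(x_0)\kappa(1/c,0)\to0$. Mark excursion $k$ with probability $1-e^{-pW_k/c}$. Eq. (13) then gives

$$\int_0^\infty du\,e^{-pu}S(x_0,cu)=\frac{\langle1-e^{-pC/c}\rangle}p\simeq V(x_0)\,\kappa(1/c,0)\,p^{\beta\rho-1}.$$

By the continuity theorem, along every such sequence,

$$S(x_0,c)\simeq\frac{V(x_0)\,\kappa(1/c,0)}{\Gamma(1-\beta\rho)}.\tag{29}$$

### C. Matching between the two regimes

Under Eq. (24), $V$ is regularly varying with index $\mu\rho$ (Ref. [22]; see also Ref. [20], Sec. 8.9). Put $k(c)=V(L(c))\,\kappa(1/c,0)$.

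At $x_0=L(c)$, Eq. (28) gives

$$\langle1-e^{-C/c}\rangle\to\int_0^\infty e^{-u}\,\Phi(u^{-\chi})\,du\in(0,1).$$

By Eq. (13), $k(c)$ therefore stays away from $0$ and $\infty$. Let $k$ be any of its limit points. Compare Eqs. (28) and (29) at $x_0=yL(c)$, letting first $c\to\infty$ along the corresponding subsequence and then $y\to0$. This gives

$$\Phi(y)\simeq\frac{k\,y^{\mu\rho}}{\Gamma(1-\beta\rho)}\qquad\text{as }y\to0.$$

The limit point is thus determined by $\Phi$, and so $k(c)\to k$.

Finally, take any sequence $(x_0,c)$ with $c\to\infty$, and put $y=[V(x_0)/V(L(c))]^{1/(\mu\rho)}$. Passing to a subsequence, we may assume that $y\to y_*\in[0,\infty]$.

- If $y_*>0$, regular variation gives $x_0/L(c)\to y_*$. Both sides of Eq. (7) tend to $\Phi(y_*)>0$.
- If $y_*=0$, Eq. (29) applies. Both sides are asymptotic to $ky^{\mu\rho}/\Gamma(1-\beta\rho)$.

This proves Eq. (7).

## V. Lévy jumps with a linear cost: explicit results

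Consider runs of duration $\xi$ and velocity $v$ towards the origin, so that $\eta=-v\xi$. We assume that $\xi$ has a density and that ${\rm Prob}(\xi>c)$ is regularly varying with index $-\mu$, where $0<\mu<1$. The velocity $v\ne0$ is independent of $\xi$, takes both signs, and satisfies $\langle|v|\rangle<\infty$. It need not be symmetric.

We show that, as $x_0\to\infty$, the ratio $C/x_0$ converges in distribution to a variable with density

$$G(z)=\frac{\sin\pi\mu}{\pi z}\,\frac{\big\langle(zv-1)_+^\mu\big\rangle\;\mathcal E(z)}{\Big|\big\langle(1-zv)_+^\mu\big\rangle+e^{i\pi\mu}\big\langle(zv-1)_+^\mu\big\rangle\Big|^2},\qquad z>0,\tag{30}$$

where

$$\mathcal E(z)=\exp\left[\frac1\pi\int_0^\infty\frac{\ln|\omega(zu)|-u^{-1}\arg\omega(zu)}{1+u^2}\,du\right],\qquad\omega(q)=\big\langle(1+iqv)^\mu\big\rangle.\tag{31}$$

All powers and logarithms are principal values.

### A. Derivation of the scaling function

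Let $\phi(s)=1-\langle e^{-s\xi}\rangle$, and choose $a_n=b_n$ with $n\phi(1/b_n)=1$. For ${\rm Re}\,s\ge0$, the stable limit theorem gives $n\phi(s/b_n)\to s^\mu$. Moreover,

$$n|\phi(s/b_n)|\le(2+|s|)\,n\,m(b_n)\le2(2+|s|).$$

By dominated convergence in $v$, Eq. (24) holds with

$$\big\langle e^{-pD+iqX}\big\rangle=\exp\big[-\big\langle(p+iqv)^\mu\big\rangle\big].\tag{32}$$

Thus $\beta=\mu$, $\chi=1$ and $L(c)\simeq c$. By Eq. (28), $C/x_0\to1/M$ in distribution.

We first express the law of $Y=-X/D$ through that of $v$. Eq. (32) implies $e^{-t\omega(q)}=\langle e^{-t^{1/\mu}D(1+iqY)}\rangle$. Applying Frullani's integral twice, we get

$$\ln\omega(q)=\int_0^\infty\frac{dt}t\big(e^{-t}-e^{-t\omega(q)}\big)=\mu\int_0^\infty\frac{du}u\,e^{-u}\big\langle1-e^{-iquY}\big\rangle=\mu\big\langle\ln(1+iqY)\big\rangle.\tag{33}$$

The integrals may be exchanged because $\langle\ln(1+|Y|)\rangle<\infty$. This identity is known from the theory of generalized arcsine laws [23]. It continues analytically to ${\rm Im}\,w<0$ as

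$$\Omega(w)\equiv\big\langle(1-wv)^\mu\big\rangle=\exp\big[\mu\langle\ln(1-wY)\rangle\big].$$

Next, Eq. (27) with $p=\chi=1$ reads

$$\Big\langle\frac1{1+\lambda M}\Big\rangle=\exp\big[-\mu\langle\ln(1+\lambda Y_+)\rangle\big].$$

This identifies $M$ as a Dirichlet mean, and we invert the transform in the manner of Cifarelli and Regazzini [24]. Continue to $\lambda=-w$ and use $\ln(1-wY)=\ln(1-wY_+)+\ln(1+wY_-)$. The result is

$$\Big\langle\frac1{1-wM}\Big\rangle=\frac{\mathcal E(w)}{\Omega(w)},\qquad\mathcal E(w)=\exp\big[\mu\langle\ln(1+wY_-)\rangle\big].\tag{34}$$

Both factors extend continuously to $w=z-i0$ with $z>0$. There $\mathcal E(z)$ is real and positive, while

$$\Omega(z-i0)=\big\langle(1-zv)_+^\mu\big\rangle+e^{i\pi\mu}\big\langle(zv-1)_+^\mu\big\rangle\neq0.$$

By Stieltjes inversion, $1/M$ has the continuous density $G(z)=-(\pi z)^{-1}{\rm Im}[\mathcal E(z)/\Omega(z-i0)]$. This is Eq. (30).

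To put $\mathcal E$ in the form (31), we use two integrals valid for real $a$:

$$\int_0^\infty\frac{\ln|1+iua|}{1+u^2}\,du=\frac\pi2\ln(1+|a|),\qquad\int_0^\infty\frac{\arctan(ua)}{u(1+u^2)}\,du=\frac\pi2\,{\rm sgn}(a)\ln(1+|a|).$$

Their difference is $\pi\ln(1+a_-)$. Setting $a=zY$, averaging and using Eq. (33) gives Eq. (31).

### B. Lévy flights on a line

A symmetric flight with $h=|\eta|$ has $v=\pm1$ with equal probabilities. Then $\omega(q)={\rm Re}\,(1+iq)^\mu$, and Eq. (30) becomes Eq. (8). Appendix B shows that the densities converge in $L^1$.

At the edge of its support, $G_\mu$ vanishes as $(z-1)^\mu$. For large $z$ we have $\mathcal E(z)\simeq z^{\mu/2}\sqrt{\cos(\pi\mu/2)}$, and therefore

$$G_\mu(z)\simeq\frac{\sin(\pi\mu/2)}{\pi\sqrt{\cos(\pi\mu/2)}}\;z^{-1-\mu/2}.$$

Both the exponent and the amplitude agree with the tail found in Ref. [5].

### C. Higher dimensions

Consider an isotropic flight in $d$ dimensions that starts at distance $x_0$ from a hyperplane. Its total length until the first crossing follows Eq. (30), with $v$ one component of a random unit vector.

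In $d=3$, $v$ is uniform on $[-1,1]$. Then $\omega(q)={\rm Im}\,(1+iq)^{\mu+1}/[(\mu+1)q]$, and for $z>1$

$$G(z)=\frac{2(\mu+1)\sin\pi\mu}{\pi}\,\frac{(z-1)^{\mu+1}\,\mathcal E(z)}{(z+1)^{2\mu+2}+(z-1)^{2\mu+2}+2\cos(\pi\mu)(z^2-1)^{\mu+1}}.\tag{35}$$

### D. First-passage time of ballistic Lévy walks

So far, as in Ref. [5], the last run has been charged in full. Now take $v=\pm1$ with equal probabilities, and stop the particle at the time $t_f$ when it touches the origin.

Every move away from the origin must be retraced, so $t_f=x_0+\sum_{n\le n_f}(|\eta_n|+\eta_n)$. Thus $t_f-x_0$ is the cost for the *asymmetric* function $h=|\eta|+\eta$. Section IV applies, with $\widetilde D=D+X$ and $\widetilde Y=Y/(1-Y)$, and gives $t_f/x_0\to1+1/\widetilde M$.

Since $1+\lambda\widetilde Y_+=[1+(\lambda-1)Y_+]/(1-Y_+)$, Eqs. (27) and (34) give

$$\Big\langle\frac1{1+\lambda\widetilde M}\Big\rangle=\frac{\Omega(1)}{\mathcal E(1)}\int_1^\infty\frac{z\,G_\mu(z)}{z-1+\lambda}\,dz,\qquad\Omega(1)=2^{\mu-1}.$$

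The left side is the average of $(z-1)/(z-1+\lambda)$ at $z=1+1/\widetilde M$. By uniqueness of the Stieltjes transform, the limit law of $t_f/x_0$ has density

$$G^{\rm LW}_\mu(z)=\frac{2^{\mu-1}}{\mathcal E(1)}\,\frac{z}{z-1}\,G_\mu(z),\qquad z>1.\tag{36}$$

The last run therefore matters even in the scaling limit. Interrupting it turns the zero $(z-1)^\mu$ into a divergence $(z-1)^{\mu-1}$. Eq. (36) also gives the law of the maximum: after a long time $t$, the maximal displacement divided by $t$ has the limiting density $y^{-2}G_\mu^{\rm LW}(1/y)$ on $0<y<1$.

### E. The marginal case $\mu=1$

For symmetric $f\simeq D_1\eta^{-2}$ and $h=|\eta|$, Eq. (24) holds with $a_n=\pi D_1n$ and $b_n=2D_1n\ln n$. The limit has $D=1$ and a standard Cauchy variable $X$, and $L(c)\simeq\pi c/(2\ln c)$.

Here $\langle\ln(1+iqY)\rangle=\ln(1+|q|)$, so Eq. (34) holds with $\Omega(w)=1+iw$. The same inversion shows that $\pi C/(2x_0\ln x_0)$ converges to the law with density

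$$G_1(z)=\frac1{\pi(1+z^2)}\exp\left[\frac1\pi\int_0^\infty\frac{\ln(1+zu)}{1+u^2}\,du\right],\qquad z>0.\tag{37}$$

As expected for constant $D$, this is Darling's first-passage law for the Cauchy process [12].

## VI. Conclusions

We have described the first-passage cost directly in the variables $x_0$ and $c$. For all symmetric models, the ratio $R$ fixes the tail probability up to numerical factors and controls its factorization. In this sense, the universality of the Sparre Andersen theorem persists at every starting point and for every cost. For stable domains of attraction, Eq. (7) merges the regimes of fixed and large $x_0$ and needs no symmetry. For linear costs with $\mu\le1$, the scaling function reduces to a single integral.

Our general results concern the tail $S(x_0,c)$, since $C$ need not have a density. It would be interesting to find conditions under which they can be differentiated pointwise. Two further open questions are whether the logarithms in Eq. (6) can be removed, and whether the series (25) has a simple density for nonlinear costs with $\gamma>\mu$.

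## Appendix A: Bounds for asymmetric costs

We prove Eq. (18), assuming only that $f$ is even. The comparison is in the spirit of decoupling inequalities for stopped sums [25].

Let $s=\langle e^{-p\xi}\rangle=1-\phi(p)$. Since $\langle{\rm sgn}\,X_n\rangle=0$ and $0\le e^{-pC_n}\le1$,

$$\Big|\big\langle e^{-pC_n};X_n<0\big\rangle-\frac{s^n}2\Big|\le\frac12\big\langle|e^{-pC_n}-s^n|\big\rangle\le s^n(1-s^n).$$

Now $\sum_ns^n(1-s^n)/n=\ln(1+s)\le\ln2$. Hence Eq. (10) gives

$$\tfrac12\sqrt{\phi(p)}\le\kappa(p,0)\le2\sqrt{\phi(p)}.$$

We use $\phi(1/c)\le m$ and the inequality $1-e^{-\epsilon a}\ge(1-e^{-\epsilon})\min(1,a)$. First,

$$\langle\min(1,W/c)\rangle\le\frac{\kappa(1/c,0)}{1-e^{-1}}\le3.17\sqrt m.$$

Second, for any $\epsilon>0$,

$$\tfrac12\sqrt{(1-e^{-\epsilon})\,m}\le\kappa(\epsilon/c,0)\le S(0,c)+3.17\,\epsilon\sqrt m.$$

The choice $\epsilon=1/160$ gives $S(0,c)\ge\sqrt m/51$. These two estimates replace Eq. (16). Eq. (17) involves only $f$, so the rest of Section III A is unchanged and yields Eq. (18).

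## Appendix B: Convergence of the density

Take $h=|\eta|$ and symmetric $f\simeq D_\mu|\eta|^{-1-\mu}$ with $\mu<1$. Condition on $n_f$ and on the trajectory before the last jump, and let $y=x_{n_f-1}$. Then $C$ is a constant plus a variable with density $f(u)/\int_y^\infty f$ on $u>y$.

As $y\to\infty$, the $L^1$ distance between this density and $\mu y^\mu u^{-1-\mu}$ tends to zero. Shifting the latter by $\delta x_0$ changes it by at most $2\mu|\delta|x_0/y$ in $L^1$. Write $g_{x_0}(z)=x_0Q(x_0,x_0z)$. For fixed $\epsilon>0$ and uniformly in $\delta$, we therefore have

$$\|g_{x_0}(\cdot+\delta)-g_{x_0}\|_1\le\frac{2\mu|\delta|}\epsilon+2\,{\rm Prob}(y<\epsilon x_0)+o(1).$$

Given $y<\epsilon x_0$, the overshoot $|x_{n_f}|$ is at most $\epsilon x_0$ with probability at least $1-2^{-\mu}-o(1)$. On the other hand, $V$ is regularly varying with index $\mu/2<1$. The Dynkin–Lamperti theorem (Ref. [16], Sec. XIV.3) then states that $|x_{n_f}|/x_0$ has a limit law without atoms. Hence $\limsup_{x_0\to\infty}{\rm Prob}(y<\epsilon x_0)$ vanishes as $\epsilon\to0$.

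It follows that, for large $x_0$, convolution with a sufficiently narrow smooth probability kernel changes $g_{x_0}$ arbitrarily little in $L^1$. For a fixed kernel, the convergence in distribution proved in Section V and Scheffé's lemma give $L^1$ convergence of the convolved densities. Shrinking the kernel proves $\|g_{x_0}-G_\mu\|_1\to0$.
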